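\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\allowdisplaybreaks[3]
\newcommand{\tr}{\mathrm{tr}\,}

\title{\boldmath Higgs phenomenon for higher spin fields on AdS$_3$ at finite $M/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The Grassmannian Kazama-Suzuki model at the critical level has $\mathcal N=3$ supersymmetry and central charge $c=3NM/2$. For $N\gg M$ it is proposed to be dual to a higher spin theory on AdS$_3$. Double-trace marginal deformations make the higher spin fields massive, and the masses have so far been computed only with the $M/N$ corrections neglected. We derive the dilatation operator of the so$(3)_R$ triplet currents at order $1/c$, exactly in $M/N$ and in the couplings, as a spin chain with local constraints. We obtain the first $M/N$ correction in closed form for all spins. It makes every higher spin multiplet massive, including the so$(3)_R$ singlets. At the leading order our formula corrects the earlier one, which is not compatible with supersymmetry. For every fixed ratio $M/N$ we show that the lowest mass squared at large spin $s$ lies between two positive multiples of $s\log s$, so the spectrum is not Regge-like.}

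\begin{document}
\maketitle

\section{Introduction}

String theory has long been expected to be a broken phase of a higher spin gauge theory \cite{Gross}. On AdS space this idea can be tested, because the masses of the gauge fields are anomalous dimensions of boundary currents. In the ABJ triality \cite{Chang} the boundary fields are $N\times M$ matrices, and the ratio $M/N$ interpolates between higher spin fields and strings. Creutzig, Hikida and R{\o}nne \cite{CHR} proposed an AdS$_3$ version, which relates the Prokushkin-Vasiliev theory \cite{PV} to a coset model with $\mathcal N=3$ supersymmetry.

Hikida and R{\o}nne \cite{HR} constructed supersymmetric double-trace deformations of this coset and computed the mass of a spin 2 field. Creutzig and Hikida \cite{CH} treated all spins, at order $1/c$ and for $M/N\to0$. They obtained massless so$(3)_R$ singlets and a mass squared proportional to $s-1$ for the triplets. They left the $M/N$ corrections as an open problem, and suggested that these might lift the singlets and change the spin dependence. Later Ahn and Kim \cite{AK} constructed the lowest higher spin multiplet at finite $N,M$, but did not compute its mass. Related results in other models are the leading large $N$ analyses of \cite{GJL,HW} and the evidence for logarithmic growth in the symmetric orbifold \cite{GPZ}.

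In this paper we compute the $M/N$ corrections. We take $N,M\to\infty$ at fixed ratio and fixed spin, and keep the order $1/c$. Our starting point is that the anomalous dimension matrix is a simple free fermion operator projected on the coset states. In the planar limit both the operator and the constraints are local along the trace. This gives the first correction in $M/N$ for every spin, the exact answer for the lowest multiplet, and logarithmic growth in the spin at every $M/N$. As in \cite{HR,CH}, the sum over all orders in the couplings rests on large $c$ factorization.

The plan of the paper is the following. Section \ref{summary} introduces the model and states the results. In section \ref{dil} we derive the dilatation operator, and in section \ref{low} we diagonalize it for low spins. Generic spins are treated at small $M/N$ in section \ref{generic} and at finite $M/N$ in section \ref{large}. Section \ref{conclusion} lists open problems. Three appendices contain the algebraic computations.

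\section{$\mathcal N=3$ coset and a summary of results}
\label{summary}

\subsection{Free fermions and higher spin multiplets}

The model is the coset
\begin{align}
\frac{\text{su}(N+M)_{N+M}\oplus\text{so}(2NM)_1}{\text{su}(N)_{N+2M}\oplus\text{su}(M)_{M+2N}\oplus\text{u}(1)}\,,\qquad c=\frac32NM\,,
\end{align}
with the numerator realized by free fermions \cite{CHR}. We use the notation
\begin{align}
K=N+M\,,\qquad \nu=N/K\,,\qquad\mu=M/K\,.
\end{align}
The fermions form Hermitian matrices $\chi,\eta$ of sizes $N,M$, and $N\times M$ matrices $\psi_A$ with conjugates $\bar\psi^A$. All have canonical operator products, such as $\chi^a{}_b(z)\chi^c{}_d(w)\sim\delta^a_d\delta^c_b/(z-w)$. The combination $\tr\chi+\tr\eta$ decouples. The index $A=1,2$ is a doublet of so$(3)_R$, and
\begin{align}
\psi\equiv\psi_1\,,\qquad\bar\psi\equiv\bar\psi^2
\end{align}
have $J^3_0=1/2$. The denominator is generated by
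\begin{align}
\mathbf J=\chi\chi+\psi_A\bar\psi^A\,,\qquad\mathbf J'=\eta\eta+\bar\psi^A\psi_A\,.
\end{align}
The supercurrents $G^a$ are the triplet part of $\tr\bar\psi^A\rho_B$, where $\rho_A=\chi\psi_A+\psi_A\eta$.

The higher spin theory has one singlet and one triplet gauge field at each spin $3/2,2,5/2,\ldots$. Starting from the superconformal multiplet $s=1$, this content decomposes into the $\mathcal N=3$ multiplets
\begin{align}
(s-\tfrac12)_{\mathbf1}\oplus(s)_{\mathbf3}\oplus(s+\tfrac12)_{\mathbf3}\oplus(s+1)_{\mathbf1}\qquad(s=1,2,3,\ldots)\,,
\label{multiplet}
\end{align}
see \cite{AK} for $s=2,3$. All members of a multiplet have the same anomalous dimension. It is therefore enough to study triplets of integer spin, and we always take the component with $J^3_0=1$.

\subsection{Marginal deformation}

The bifundamental primary $g$ of the denominator has weight $1/4$. The decompositions
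\begin{align}
\psi_A=\xi_A\,g\,,\qquad\rho_A=\sqrt K\,\xi'_A\,g
\label{xi}
\end{align}
define a short multiplet $(\xi_A,\xi'_A)$ of unit normalized chiral fields with weights $(1/4,3/4)$. We treat $\xi$ as even and $\xi'$ as odd. Combined with the anti-holomorphic sector, it gives a complex multiplet $(\mathcal O^1+i\mathcal O^2)/\sqrt2$. Each real multiplet $\mathcal O^I$ contains four real scalars $\mathcal O_-^{I\alpha}$ of dimension $1/2$, four real scalars $\mathcal O_+^{I\alpha}$ of dimension $3/2$, and fermions.

The product of two short multiplets $\zeta,\xi$ contains the singlet of weight one
\begin{align}
\mathsf t(\zeta,\xi)=\epsilon^{AB}(\zeta'_A\xi_B-\zeta_A\xi'_B)\,.
\end{align}
It is symmetric in its arguments, and its supersymmetry variations are total derivatives \cite{HR}. Let $\tilde{\mathsf t}$ be its anti-holomorphic counterpart. After a rotation of $\mathcal O^I$, the general supersymmetric double-trace deformation is
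\begin{align}
\Delta S=-\sum_{I=1}^2\frac{f_I}{4\pi}\int d^2x\,(\mathsf t\otimes\tilde{\mathsf t})(\mathcal O^I,\mathcal O^I)
=-\sum_{I=1}^2\frac{f_I}{2\pi}\int d^2x\Big(\sum_{\alpha=1}^4\mathcal O^{I\alpha}_+\mathcal O^{I\alpha}_-+\text{fermions}\Big)\,.
\label{def}
\end{align}
The square of the complex multiplet plus its conjugate corresponds to $f_1=-f_2$. We set
\begin{align}
f_I=\tan\theta_I\,,\qquad\Theta=\sin^2\theta_1+\sin^2\theta_2\,,
\end{align}
and assume $\Theta\neq0$.

\subsection{Higgs masses}

Let $\gamma_s$ be the lowest anomalous dimension of a single-trace quasi-primary triplet of spin $s$. For small $\mu$ it belongs to the multiplet \eqref{multiplet}. A bosonic field of spin $j$ has mass squared $\Delta(\Delta-2)-j(j-2)$, so the triplet and singlet masses are
\begin{align}
M^2_{(s,-)}=2(s-1)\gamma_s\,,\qquad M^2_{(s+1,+)}=2s\,\gamma_s\,.
\label{masses}
\end{align}

The matrix whose lowest eigenvalue is $\gamma_s$ is given for all $\mu$ in \eqref{Gamma}. Define
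\begin{align}
S(n)=\sum_{1\le k\le n,\ k\text{ odd}}\frac1k\,,\qquad\mathcal P_s=\frac{1+(-1)^s}2\,.
\end{align}
For every $s$ and to all orders in $f_I$, we find
\begin{align}
\boxed{\ \frac c3\gamma_s=4\mu\Theta\,S(s-1)+\mathcal P_s\sin^2(\theta_1-\theta_2)\Big[1+\mu\big(S(2s-1)-2S(s-1)-1\big)\Big]+O(\mu^2)\,.\ }
\label{main}
\end{align}
For $s=2$ the exact dependence on $\mu$ is given in \eqref{exact2}. For every $0<\mu<1$ we obtain
\begin{align}
\boxed{\ \frac{(\mu\nu)^2}4\log(2s-1)-C_s\ \le\ \frac{c\,\gamma_s}{3\Theta}\ \le\ \log(2s-1)+2+C_s\,,\ }
\label{bounds}
\end{align}
where $C_s=\pi\mu\nu/\sin\pi\mu+O(s^{-1/2})$ is bounded in $s$.

Let us compare with \cite{CH}. For $f_1=-f_2=f$, $\mu\to0$ and even $s$, we have
\begin{align}
M^2_{(s,-)}=\frac{f^2}{(1+f^2)^2}\frac{24(s-1)}c\,.
\end{align}
This has the dependence on $s$ and $f$ found there. It is twice as large because \eqref{def} couples eight real pairs of scalars instead of four. The other assignments differ. At $\mu=0$ we find that the triplets of odd spin are massless and the singlets of odd spin are massive. A spectrum with all singlets massless and all triplets massive is excluded by \eqref{multiplet}. Indeed, with the three point couplings in eq.~(2.18) of \cite{CH}, the product $\mathcal O_+\mathcal O_-$ is charged under the spin 1 triplet current.

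\section{Planar dilatation operator}
\label{dil}

\subsection{Currents as constrained words}

A single-trace state is a cyclic word in the letters $\chi,\eta,\psi_A,\bar\psi^A$. The modes $-k-1/2$ of a letter form an orthonormal basis $e_k$ $(k\ge0)$ of the sl(2) module $V$ of weight $1/2$. We define
\begin{align}
\sigma e_k=e_{k-1}\,,\quad\sigma e_0=0\,,\qquad\pi_n=\sum_{k+k'=n-1}e_k\otimes e_{k'}\,,
\end{align}
and write $[\cdots]_n$ for a pair of letters in the state $\pi_n$. The link between two neighbors is of type $N$ or $M$, according to the contracted index. In terms of the numbers of letters, there are $\ell_N=n_\psi+n_\chi$ and $\ell_M=n_\psi+n_\eta$ links of each type, where $n_\psi=n_{\bar\psi}$. The length is $L=\ell_N+\ell_M$. We divide each trace by $(N^{\ell_N}M^{\ell_M})^{1/2}$. The planar inner product is then the tensor product one, summed over cyclic rotations with fermionic signs.

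The currents of the coset are the color singlets orthogonal to the images of $\mathbf J_{-n}$ and $\mathbf J'_{-n}$ for $n>0$. Insert $\mathbf J_{-n}$ into an $N$-link between letters $\alpha_a$ and $\beta_b$. It either creates a pair or raises one of these two letters. Its action on any other letter splits the trace and is suppressed. Hence the currents are orthogonal to
\begin{align}
\cdots\alpha_a\big[\chi\chi+\sqrt{\mu/\nu}\,\psi_A\bar\psi^A\big]_n\beta_b\cdots-\cdots(\alpha_{a+n}\beta_b-\alpha_a\beta_{b+n})\cdots\,,
\label{nullN}
\end{align}
and for an $M$-link they are orthogonal to
\begin{align}
\cdots\alpha_a\big[\eta\eta+\sqrt{\nu/\mu}\,\bar\psi^A\psi_A\big]_n\beta_b\cdots-\cdots(\alpha_{a+n}\beta_b-\alpha_a\beta_{b+n})\cdots\,.
\label{nullM}
\end{align}

Let $\Pi$ be the orthogonal projector on the currents. It projects on the kernel of the Sugawara operator $(2K)^{-1}\sum_{n>0}\tr(\mathbf J_{-n}\mathbf J_n+\mathbf J'_{-n}\mathbf J'_n)$. A color singlet orthogonal to this kernel is an affine descendant, so the non-zero eigenvalues are at least one. At fixed weight the operator is a finite matrix, whose planar limit is polynomial in $\sqrt\mu$ and $\sqrt\nu$. The gap implies that $\Pi$ converges to the projector defined by \eqref{nullN} and \eqref{nullM}, and that the limit is analytic in $\sqrt\mu$ at $\mu=0$.

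\subsection{Action of the deformation}

We first replace one factor of the deformation by an independent generalized free multiplet $\zeta$, and define
\begin{align}
Q=\oint\frac{dz}{2\pi i}\,\mathsf t(\zeta,\xi)(z)\,,\qquad\mathcal A=\frac{NM}2\,Q^\dagger Q\,.
\end{align}
The map $Q$ intertwines the global superconformal algebra, so $\mathcal A$ commutes with this algebra.

A current is in the vacuum of the denominator. Between two currents, \eqref{xi} therefore gives
\begin{align}
\bar\xi^A(z)\xi_A(w)=\frac{(z-w)^{1/2}}{NM}\,\tr\bar\psi^A(z)\psi_A(w)\,,
\end{align}
and similarly for $\xi'$ with $\psi\to\rho/\sqrt K$. We multiply by the propagators $(z-w)^{-3/2}$ and $(z-w)^{-1/2}$ of $\zeta'$ and $\zeta$, and take the residues for $|z|>|w|$. The result, valid at finite $N$ and $M$, is
\begin{align}
\mathcal A=\frac12\,\Pi\Big(n_\psi+\frac1K\sum_A\tr\rho_{A,0}^\dagger\,\rho_{A,0}\Big)\Pi\,.
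\end{align}
The conjugate multiplet gives the same operator, since the difference is proportional to the vanishing u(1) charge.

For an $M\times N$ matrix $\epsilon$, the operator $\tr\epsilon\rho_{A,0}$ acts, up to an overall sign, as the derivation
\begin{align}
\delta\chi=-\psi_A\epsilon\,,\qquad\delta\eta=\epsilon\psi_A\,,\qquad\delta\bar\psi^B=\delta^B_A(\epsilon\chi-\eta\epsilon)\,,\qquad\delta\psi_B=0\,.
\end{align}
Removing $\epsilon$ opens the word at a link. Including the factor $K^{-1/2}$, the amplitude is $-\sqrt\mu$ for an $N$-link and $\sqrt\nu$ for an $M$-link. The squares add up to $n_\psi+2\mu n_\chi+2\nu n_\eta$, and the cross terms connect words which differ in the type of one link. Thus in the planar limit
\begin{align}
\mathcal A=\Pi H\Pi\,,\qquad H=\mu\,\ell_N+\nu\,\ell_M-\frac12\sqrt{\mu\nu}\,(X+X^\dagger)\,.
\label{H}
\end{align}
Here $X$ is the sum over links of the replacements
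\begin{align}
\chi\chi\to\psi_A\bar\psi^A\,,\qquad\chi\psi_A\to\psi_A\eta\,,\qquad\bar\psi^A\chi\to\eta\bar\psi^A\,,\qquad\bar\psi^A\psi_B\to\delta^A_B\,\eta\eta\,,
\end{align}
with the mode numbers unchanged.

We also need the part of $Qv$ in which the coset factor stays in the global multiplet of $\xi$. Let $v$ be a quasi-primary triplet of spin $s$. This part is a combination of the two unit quasi-primaries $[\zeta'\xi]_s$ and $[\zeta\xi']_s$. We write their coefficients as $\langle W|v\rangle/\sqrt{NM}$ and $\langle W'|v\rangle/\sqrt{NM}$, which defines quasi-primary currents $W$ and $W'$.

The first term contains $\pm C\,\partial^{s-1}\zeta'\,\xi/(s-1)!$, where $C$ is the three point coupling of $v$ to $\xi$. Its squared norm is therefore $|C|^2(2s-1)\binom{2s-2}{s-1}$. By \eqref{xi}, $\pm\sqrt{NM}\,C$ is the coefficient of $e_{s-1}\otimes e_0$ in the two-letter part $\bar\psi\psi$ of $v$. Hence
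\begin{align}
W=\sqrt{2s-1}\;\Pi\,b_s\,,\qquad b_s=\binom{2s-2}{s-1}^{-1/2}\sum_k(-1)^k\binom{s-1}k\,\bar\psi_{s-1-k}\,\psi_k\,,
\label{W}
\end{align}
where the subscripts on the right are mode numbers. In the same way, $W'$ is proportional to the quasi-primary part of $\Pi\,\tr(\bar\rho_{-m}\rho_{m-s})|0\rangle$ for $0<m<s$, with $\rho\equiv\rho_1$ and $\bar\rho\equiv\bar\rho^2$.

Under the osp$(1|2)$ generated by $G^3_{\pm1/2}$, the span of $[\zeta'\xi]_s$ and $[\zeta\xi']_s$ splits into a primary $\Phi_+$ and a descendant $\Phi_-$. The exchange $\zeta\leftrightarrow\xi$ commutes with osp$(1|2)$, so $\Phi_\pm$ are the sum and the difference of the two basis vectors. Both $[\zeta\xi]_{s-1/2}$ and $[\zeta'\xi']_{s-1/2}$ have exchange parity $(-1)^{s-1}$. It follows that $\Phi_\pm$ has parity $\pm(-1)^s$. With a suitable sign of $W'$, the contributions of $\Phi_\pm$ to $\mathcal A$ are
\begin{align}
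\mathcal B_\pm=|\beta_\pm\rangle\langle\beta_\pm|\,,\qquad\beta_\pm=\tfrac12(W\pm W')\,.
\end{align}
Since $\beta_\pm\propto Q^\dagger\Phi_\pm$, the current $\beta_+$ is an osp$(1|2)$ primary and $\beta_-$ is a descendant. In particular they are orthogonal, and $\|W'\|=\|W\|$.

\subsection{All orders in the couplings}

The anomalous dimension of a unit normalized current $J$ is $\|\bar\partial J\|^2$, as used in \cite{ACK,HR,CH}. Let $G$ be the matrix of two point functions of the single-trace operators $\phi$, and write \eqref{def} as $-\frac12\int\phi F\phi$. By large $c$ factorization, the deformed two point function is $G_f=(1-GF)^{-1}G$. The Fourier transforms for $\mathcal O_-$ and $\mathcal O_+$ are $2\pi/|p|$ and $-2\pi|p|$. At separated points their two point functions are thus multiplied by $1/(1+f_I^2)=\cos^2\theta_I$. By supersymmetry the same factor applies to the fermions. Single-trace operators orthogonal to these multiplets are unaffected.

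At order $c^{-1/2}$, the Ward identity of the undeformed theory reads $\langle\bar\partial J\,\phi\phi\rangle=DG+GD^T$, where $D$ is a local linear operator on single traces. The deformation dresses the two legs, which gives
\begin{align}
(1+G_fF)(DG+GD^T)(1+FG_f)=DG_f+G_fD^T+G_f(FD+D^TF)G_f\,.
\end{align}
The first two terms are contact terms. The last one shows that the first order equation
\begin{align}
\bar\partial J=\frac12\sum_If_I\,(Q_IJ)\otimes\tilde{\mathsf t}
\end{align}
holds at finite coupling, up to an overall sign, when it is evaluated with $G_f$. Here $Q_I$ is $Q$ with both arguments taken from $\mathcal O^I$. Since $\|\tilde{\mathsf t}\|^2=4$, the overall factor in $\|\bar\partial J\|^2$ is $2/(NM)=3/c$.

If the second factor of $Q_IJ$ is outside the multiplets $\mathcal O^{1,2}$, only the first factor is rescaled. Such terms have the weight $\sum_If_I^2\cos^2\theta_I=\Theta$.

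The remaining terms are $\sum_{I,I'}f_I\tau_{II'}\Phi_\pm(\mathcal O^I,\mathcal O^{I'})$, where $\tau$ is the action of $J$ on the label $I$. Exchanging the two matter fields in a three point function gives a factor $(-1)^s$, and the spin 1 triplet acts in the same way on $\xi$ and its conjugate. The couplings of $J$ to these two fields thus differ by $(-1)^{s-1}$. So $\tau$ is the identity for odd $s$ and the second Pauli matrix for even $s$. Using the exchange parity of $\Phi_\pm$, we find the weights
\begin{align}
w_\pm=\frac12\sum_{I,I'}|\tau_{II'}|^2\frac{(f_I\mp f_{I'})^2}{(1+f_I^2)(1+f_{I'}^2)}=\frac12\sum_{I,I'}|\tau_{II'}|^2\sin^2(\theta_I\mp\theta_{I'})\,.
\end{align}
The anomalous dimension matrix at order $1/c$ is therefore
\begin{align}
\Gamma=\frac3c\Big[\Theta\,(\mathcal A-\mathcal B_+-\mathcal B_-)+w_+\mathcal B_++w_-\mathcal B_-\Big]\,.
\label{Gamma}
\end{align}
The Cauchy-Schwarz inequality gives $0\le w_\pm<2\Theta$. On osp$(1|2)$ primaries the matrix reduces to
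\begin{align}
\Gamma=\frac{3\Theta}c(\mathcal A-\kappa\mathcal B_+)\,,\qquad\kappa=1-\frac{\mathcal P_s\sin^2(\theta_1-\theta_2)}\Theta\in(-1,1]\,.
\label{Gammap}
\end{align}

\section{The examples of low spin currents}
\label{low}

The only spin 1 triplet is $b_1=\bar\psi\psi$. It has $\mathcal A=\mathcal B_+=\kappa=1$, so the R-current is conserved for all $\mu$ and $f_I$. On the spin $3/2$ words $\bar\psi\chi\psi$ and $\bar\psi\psi\eta$ we have
\begin{align}
\mathcal A=\begin{pmatrix}1+\mu&-\sqrt{\mu\nu}\\-\sqrt{\mu\nu}&1+\nu\end{pmatrix}\,.
\end{align}
The eigenvalue 1 belongs to the supercurrent, as required by supersymmetry. The other eigenvalue is 2.

At spin 2 the word $\bar\psi\chi\psi\eta$ decouples and has $\mathcal A=2$. It is the descendant of the second spin $3/2$ current. The other quasi-primary solutions of the constraints are
\begin{align}
v=(\nu a+\mu a')\,b_2+\sqrt2\,a\,\bar\psi\chi\chi\psi-\sqrt2\,a'\,\bar\psi\psi\eta\eta+\sqrt{\frac{\mu\nu}2}\,(a'-a)\,\bar\psi\psi_A\bar\psi^A\psi\,.
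\end{align}
For real $a,a'$, eqs.~\eqref{H} and \eqref{W} give
\begin{align}
&\langle v|v\rangle=(2+\nu)a^2+(2+\mu)a'^2\,,\qquad\langle v|\mathcal B_+|v\rangle=3(\nu a+\mu a')^2\,,\nonumber\\
&\langle v|\mathcal A+\mathcal B_+|v\rangle=6(a^2+a'^2)\,.
\end{align}
The two anomalous dimensions are thus $3\Theta E/c$, where
\begin{align}
6(E-3)(E-1+\kappa)+\mu\nu\big[E^2+9(1+\kappa)(4-E)\big]=0\,.
\label{exact2}
\end{align}
For example, $N=M$ and $f_1=f_2$ give $E=6/5$ and $12/5$. For small $\mu$ the lower root is $1-\kappa+\mu(7+5\kappa)/3+O(\mu^2)$, in agreement with \eqref{main}.

\section{Generic spin $s$ currents}
\label{generic}

We now derive \eqref{main} by perturbation theory in $\sqrt\mu$. Changing the sign of $\sqrt\mu$ amounts to conjugation by $(-1)^{\ell_M}$, so a simple eigenvalue has an expansion in $\mu$. We take $s\ge2$ and write $\Sigma=2s-1$.

\subsection{Currents at $\mu=0$}

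Let $\mathcal M\subset\bigoplus_{L\ge1}V^{\otimes L}$ be the orthogonal complement of the two-sided ideal generated by
\begin{align}
e_a\pi_ne_b-e_{a+n}e_b+e_ae_{b+n}\,.
\label{rel}
\end{align}
We call an open word $\bar\psi^A\chi\cdots\chi\psi_B$ a meson if its modes form a tensor in $\mathcal M$. At $\mu=0$, the condition \eqref{nullN} says that a current is a trace of $\ell_M$ factors, each of which is a meson or an $\eta$. The condition \eqref{nullM} forbids the factors $[\bar\psi^A\psi_A]_n$. Moreover $\mathcal A=\ell_M$ counts the factors. The gauge fields of the higher spin theory are the states with $\ell_M=1$.

In appendix \ref{weyl} we show that $\mathcal M=\bigoplus_{m\ge1}\mathcal M_m$, where $\mathcal M_m$ is the irreducible sl(2) module of weight $m/2$, and $\mathcal M_1=V$. Cutting a tensor in two in all possible ways maps $\mathcal M$ to $\mathcal M\otimes\mathcal M$. For the unit quasi-primary of $\mathcal M_m$, the component in $\mathcal M_{m_1}\otimes\mathcal M_{m_2}$ with $m=m_1+m_2+2k$ has the squared norm
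\begin{align}
\frac{2^{2-\delta_{m_1,1}-\delta_{m_2,1}}}{m-1}\,\frac{(m_1+k-1)!\,(m_2+k-1)!}{k!\,(m-k-2)!}\,.
\label{cut}
\end{align}
Exchanging its two factors gives $(-1)^k$ times the component in $\mathcal M_{m_2}\otimes\mathcal M_{m_1}$.

Let $u$ be the trace of the unit quasi-primary meson $\bar\psi\chi\cdots\chi\psi$ in $\mathcal M_{2s}$. By \eqref{cut}, its two-letter part is $b_s/\sqrt\Sigma$. The appendix also gives
\begin{align}
\bar n_s\equiv\langle u|n_\chi|u\rangle=2S(2s-1)-\frac{2s}\Sigma\,.
\label{nbar}
\end{align}
The operator $\mathcal A$ has exactly one quasi-primary triplet with eigenvalue near 1 at each spin $1,3/2,2,\ldots$. These pair into osp$(1|2)$ multiplets, starting from the R-current. Hence the eigenvector $v$ which tends to $u$ is an osp$(1|2)$ primary.

\subsection{Eigenvalue of $\mathcal A$}

Write $v=u+\sqrt\mu\,v_1+O(\mu)$ with $\langle u|v\rangle=1$. The vector $v_1$ has $\ell_M=2$. By \eqref{nullN} its factors are mesons or $\eta$. Its component $d$ with a factor $[\bar\psi^A\psi_A]_n$ is fixed by \eqref{nullM}, and the other components are free. From \eqref{H} we get
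\begin{align}
\frac{\langle v|H|v\rangle}{\langle v|v\rangle}=1+\mu\Big(\bar n_s+\big\|v_1-\tfrac12Xu\big\|^2-\tfrac14\|Xu\|^2\Big)+O(\mu^2)\,.
\end{align}
The operator $X$ cuts $u$ at a link, so the factors of $Xu$ are also mesons or $\eta$. Let $r$ be the component of $Xu$ with a factor $[\bar\psi^A\psi_A]_n$. Minimizing over the free components, we find that the eigenvalue is $1+\mu a_s+O(\mu^2)$, with
\begin{align}
v_1=d+\tfrac12(Xu-r)\,,\qquad a_s=\bar n_s+\big\|d-\tfrac12r\big\|^2-\tfrac14\|Xu\|^2\,.
\label{as}
\end{align}

We split $Xu=u_B+u_F$ according to whether the two pieces have even or odd length. A word with $2j>0$ letters $\chi$ has $j$ even cuts and $j-1$ odd cuts between two $\chi$'s. Each contributes a flavor factor 2 to the squared norm. There is no interference under cyclic rotation, because the new $M$-link carries a flavor singlet and the old one a triplet. The word with $j=0$ has probability $1/\Sigma$ and is annihilated by $X$. These cuts therefore contribute $\bar n_s$ to $\|u_B\|^2$ and $\bar n_s-4(s-1)/\Sigma$ to $\|u_F\|^2$.

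The cuts at the two ends produce $\eta\otimes\mathcal M_{\Sigma-2k}$ with $0\le k\le s-2$, each with squared norm $2/\Sigma$. They differ by $(-1)^k$ and by the sign from moving $\eta$ around the trace. They cancel for even $k$, and each odd $k$ gives $8/\Sigma$. In total,
\begin{align}
\|u_B\|^2=\bar n_s\,,\qquad\|u_F\|^2=\bar n_s-\frac{4\mathcal P_s}\Sigma\,.
\label{uBF}
\end{align}

The vector $r$ is a part of $u_B$. Let $r_n$ and $d_n$ be the components of $r$ and $d$ whose second factor lies in $\mathcal M_{2s-2n}$, for $1\le n\le s-1$. The spin 1 meson can be cut from either end of $u$. By \eqref{cut} with $k=n-1$, each end has the squared amplitude $4n/(\Sigma(\Sigma-n))$, times $1/2$ from the projection on the flavor singlet. The relative sign is $(-1)^{n-1}$. Thus $r_n$ vanishes for even $n$, while for odd $n$
\begin{align}
\|r_n\|^2=\frac{8n}{\Sigma(\Sigma-n)}\,,\qquad d_n=-\frac{\Sigma-2n}{2n}\,r_n\,.
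\label{dr}
\end{align}
The second relation, which holds for all $n$, is derived in appendix \ref{weyl}. It follows that
\begin{align}
\big\|d-\tfrac12r\big\|^2=\sum_{n\text{ odd}}\frac{2(\Sigma-n)}{\Sigma\,n}=2S(s-1)-\frac{s-1+\mathcal P_s}\Sigma\,.
\end{align}
Substituting this, \eqref{nbar} and \eqref{uBF} in \eqref{as}, we obtain
\begin{align}
a_s=S(2s-1)+2S(s-1)-1\,.
\label{asfinal}
\end{align}

\subsection{Coupling to the matter multiplet}

In appendix \ref{wilson} we show that
\begin{align}
W=\Pi\big(u+\sqrt{\mu/\nu}\,u_B+\cdots\big)\,,\qquad W'\propto\Pi\big(u+\sqrt\mu\,u_F\big)+O(\mu)\,,
\label{WW}
\end{align}
where the dots are of order $\mu$ and have $\ell_M\ge3$. The second proportionality constant is $1+O(\mu)$, because $\langle\beta_-|v\rangle=0$. Also $\Pi u=u+\sqrt\mu\,d+O(\mu)$, since the first variation of a projector has no matrix elements within its range. Therefore
\begin{align}
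\beta_+=\Pi\big(u+\tfrac12\sqrt\mu\,Xu\big)+O(\mu)=v+O(\mu)\,,\qquad\beta_-=O(\sqrt\mu)\,.
\end{align}
So $v$ is an eigenvector of $\mathcal B_+$ as well, up to terms of order $\mu$.

At $\mu=0$ the matrix $c\Gamma/(3\Theta)$ has the simple eigenvalue $1-\kappa<2$ on $u$, and its other eigenvalues are at least 2. Hence $\gamma_s$ is the expectation value of \eqref{Gammap} in $v$, up to $O(\mu^2)$.

From \eqref{WW} we have $\langle\beta_+|v\rangle=\langle W|v\rangle=1+\mu\langle u_B|v_1\rangle+O(\mu^2)$. The expectation value of $\mathcal B_+$ is then $1+\mu a'_s+O(\mu^2)$, with
\begin{align}
a'_s=\|u_B\|^2-\|v_1-u_B\|^2=\bar n_s-\|d-r\|^2-\tfrac14\big(\|Xu\|^2-\|r\|^2\big)\,.
\end{align}
We subtract this from \eqref{as} and use \eqref{dr}:
\begin{align}
a_s-a'_s=\sum_{n\text{ odd}}\frac{(\Sigma-n)^2+\Sigma^2-n^2}{4n^2}\,\|r_n\|^2=\sum_{n\text{ odd}}\frac4n=4S(s-1)\,.
\label{diff}
\end{align}
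Inserting \eqref{asfinal} and \eqref{diff} in \eqref{Gammap} gives \eqref{main}.

\section{Large spin at finite $M/N$}
\label{large}

The operators $\mathcal B_\pm$ have orthogonal ranges and norms at most $C_s\equiv\|W\|^2$. By \eqref{Gamma}, $c\gamma_s/(3\Theta)$ differs from the lowest eigenvalue of $\mathcal A$ by at most $C_s$. The behavior of $C_s$ is derived in appendix \ref{kz}. To establish \eqref{bounds}, it remains to bound this eigenvalue.

\subsection{Upper bound}

We construct a current which solves the constraints for all $\mu$. Every $g\in V\otimes V$ is the two-letter part of a unique tensor in $\bigoplus_j\mathcal M_{2j}$. The space $\mathcal M$ is stable under sl(2), and under the operators $\sigma_l,\sigma_r$ which lower the first and the last letter. By uniqueness, the extension commutes with all of them. The coefficient of each inner word $\mathbf k$ is therefore $p_{\mathbf k}(\sigma_l,\sigma_r)g$, for some polynomial $p_{\mathbf k}$.

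We extend $b_s$ by letters $\chi$ on its $N$-link and by letters $\eta$ on its $M$-link. The two operations commute, since they are given by polynomials in $\sigma_l,\sigma_r$. The result is a quasi-primary made of words $\bar\psi\chi^{2i}\psi\eta^{2j}$, and it is orthogonal to \eqref{nullN} and \eqref{nullM}.

For a fixed inner word in $\chi$, the pair $\bar\psi,\psi$ has weight at most $s$ before the extension by $\eta$. Thus $\langle n_\eta\rangle$ is an average of the numbers $\bar n_j$ with $j\le s$, and it is at most $\bar n_s$. The same holds for $\langle n_\chi\rangle$. The expectation value of $X$ vanishes, since $X$ changes $n_\psi$ or the parity of $n_\chi$. In this state we therefore have
\begin{align}
\langle H\rangle=1+\mu\langle n_\chi\rangle+\nu\langle n_\eta\rangle\le1+\bar n_s\le2+\log(2s-1)\,.
\end{align}

\subsection{Lower bound}

We show that the constraints force any current of large spin to be long. By the symmetry $N\leftrightarrow M$ we may take $\mu\le\nu$. On one link $X$ has norm $\sqrt2$, so each link term of $H$ decomposes into blocks of size at most two. A block of size two has trace 1 and determinant at least $\mu\nu/2$, and a block of size one equals $\mu$ or $\nu$. Hence
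\begin{align}
H\ge\tfrac12\mu\nu L\,.
\label{HL}
\end{align}

Next consider
\begin{align}
H_{\rm XXX}=\sum_{i=1}^L\sum_{n\ge1}\frac1n(\sigma_i^n-\sigma_{i+1}^n)^\dagger(\sigma_i^n-\sigma_{i+1}^n)\,.
\end{align}
Its link term has harmonic numbers on the diagonal, and the amplitude $-1/n$ for moving $n$ units between neighbors. This is the Hamiltonian of the periodic sl(2) Heisenberg chain in the form of \cite{Beisert}. For a current $v$, the constraints equate $(\sigma_i^n-\sigma_{i+1}^n)v$ with the contraction of $v$ against the bracket in \eqref{nullN} or \eqref{nullM}. These brackets are orthogonal for different $n$, and their squared norms are at most $n(1+2\nu/\mu)$. Bessel's inequality, summed over links, gives
\begin{align}
\langle H_{\rm XXX}\rangle\le(1+2\nu/\mu)\langle L\rangle\,.
\label{bessel}
\end{align}

We use the known solution of this chain, see \cite{Derkachov} and section 2 of \cite{BGK}. To each quasi-primary eigenstate of weight $s$ there corresponds a polynomial $\mathsf Q(x)=\prod_k(x-x_k)$ with real roots. The energy is $\varepsilon=\sum_k(x_k^2+1/4)^{-1}$, and
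\begin{align}
(x+\tfrac i2)^L\mathsf Q(x+i)+(x-\tfrac i2)^L\mathsf Q(x-i)=\mathsf T(x)\mathsf Q(x)\,,
\end{align}
where $\mathsf T(x)=2x^L-[s(s-1)+L/4]x^{L-2}+\cdots$ is a polynomial.

Off the real axis the two terms on the left have different moduli. The roots $\delta_j$ of $\mathsf T$ are therefore real, and they satisfy $1+4\sum_j\delta_j^2=(2s-1)^2+L$. Setting $x=i/2$, we find
\begin{align}
e^{2\varepsilon}\ge\prod_k\frac{x_k^2+9/4}{x_k^2+1/4}=|\mathsf T(i/2)|^2=4^{1-L}\prod_j(1+4\delta_j^2)\ge4^{1-L}(2s-1)^2\,.
\end{align}
So $H_{\rm XXX}\ge\log(2s-1)-L\log2$ on quasi-primaries of weight $s$, for every $L$. Each component of $v$ with fixed letters is such a quasi-primary. Combining with \eqref{bessel}, we get
\begin{align}
\langle L\rangle\ge\frac\mu2\log(2s-1)\,.
\end{align}
Together with \eqref{HL}, this gives $\mathcal A\ge\frac14(\mu\nu)^2\log(2s-1)$ and completes the derivation of \eqref{bounds}.

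\section{Conclusion}
\label{conclusion}

We have computed the $M/N$ corrections to the Higgs masses in the $\mathcal N=3$ holography, and both expectations of \cite{CH} are borne out. First, the fields which are massless at the leading order obtain a mass squared of order $M/(Nc)$. For $f_1=f_2=f$ all leading masses vanish, as for the perturbation studied in \cite{GJL}, and the singlets have
\begin{align}
M^2_{(s+1,+)}=\frac{48\,s\,S(s-1)}c\,\frac MN\,\frac{f^2}{1+f^2}+\cdots\,.
\end{align}
Unlike the leading term for $f_1=-f_2$, this does not vanish for $f\to\infty$.

Second, the linear dependence on the spin is special to $M/N=0$. At any finite ratio the lowest anomalous dimension grows like $\log s$. This is the behavior of a folded string with RR flux \cite{GKP}, which was also proposed for the symmetric orbifold in \cite{GPZ}. We note that $S(n)$ also gives the spin dependence of the two-loop twist-one spectrum in the ABJM theory \cite{Zwiebel}.

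Several problems remain. We have bounded the coefficient of the logarithm at finite $M/N$, but have not determined it. Our limit drops the non-planar corrections, which matter at finite $M$. Finally, the coset also has single-trace marginal operators \cite{HR}, and these should be included before one identifies the deformation dual to the string tension.

\appendix

\section{Mesons and the Weyl algebra}
\label{weyl}

The space $\mathcal M$ is the graded dual of the algebra generated by the $e_k$ with the relations \eqref{rel}. The relations with $n=1$ move all mode numbers to the first letter, at the cost of longer words of the same weight. So the algebra is spanned by $e_ke_0^j$.

Let $[q,p]=1$ with $q$ invertible, and map
\begin{align}
\sum_ke_kx^k\ \mapsto\ \vartheta(x)=(q-xp)^{-1}\,.
\end{align}
The generating function of \eqref{rel} is
\begin{align}
\vartheta(x)\vartheta(t)^2\vartheta(y)=\frac{\vartheta(x)-\vartheta(t)}{x-t}\,\vartheta(y)-\vartheta(x)\,\frac{\vartheta(y)-\vartheta(t)}{y-t}\,.
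\label{genrel}
\end{align}
It holds because the right hand side equals $\vartheta(x)[p,\vartheta(t)]\vartheta(y)$. The images of $e_ke_0^j$ have the independent leading symbols $p^kq^{-k-j-1}$, so the map is injective. The algebra sl(2) acts linearly on $(q,p)$, and the coefficients of $\vartheta(x)^m$ span an irreducible module of weight $m/2$. This gives the decomposition of $\mathcal M$.

\subsection{Norms}

By the Moyal formula, the Weyl symbol of $\vartheta(x)^{m_1}\vartheta(y)^{m_2}$ is
\begin{align}
\sum_{k\ge0}\frac{(m_1)_k(m_2)_k}{2^kk!}\,\frac{(x-y)^k}{(q-xp)^{m_1+k}(q-yp)^{m_2+k}}\,,
\label{moyal}
\end{align}
where $(a)_k=a(a+1)\cdots(a+k-1)$. This is the known relation between the Moyal product and the Rankin-Cohen brackets \cite{CMZ,BTY}.

Let $\omega_m\in\mathcal M_m$ take the coefficient of $q^{-m}$ in the symbol, and set $Z_m=\|\omega_m\|^2$. We represent $\omega\in\mathcal M_m$ by the polynomial $\omega(\vartheta(x)^m)$. The sl(2) symmetry then gives $\|x^k\|^2=Z_mk!/(m)_k$. By \eqref{moyal}, the cut of $\omega_m$ is proportional to $(x-y)^k$, which explains the sign $(-1)^k$. The Chu-Vandermonde sum gives its squared norm, divided by $Z_m$, as
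\begin{align}
\frac{Z_{m_1}Z_{m_2}}{Z_m}\,\frac{(m_1)_k(m_2)_k(m-k-1)_k}{4^kk!}\,.
\end{align}

Cutting off the first letter is an isometry for $m\ge2$. Thus the terms with $m_1=1$ add up to one, and this determines $Z_m$ recursively from $Z_1=1$. The solution is $Z_m=(m-1)!/2^{m-2}$ for $m\ge2$. Indeed it leads to \eqref{cut}, whose terms with $m_1=1$ are $(2-\delta_{m_2,1})/(m-1)$ for $m_2=m-1,m-3,\ldots$.

The same cut gives a recursion for the mean length $\Lambda_m$ in $\mathcal M_m$,
\begin{align}
(m-1)(\Lambda_m-1)=\sum_{m_2}(2-\delta_{m_2,1})\Lambda_{m_2}\,,\qquad\Lambda_1=1\,.
\end{align}
The differences $h_m=\Lambda_m-\Lambda_{m-1}$ satisfy $h_2=1$ and $(m-1)h_m+(m-3)h_{m-1}=2$ for $m\ge3$. Hence $h_{2j}=h_{2j+1}=1/(2j-1)$, and $\bar n_s=\Lambda_{2s}-2$ is given by \eqref{nbar}.

\subsection{The component $d$}

Put $l=s-1$, $j=l-n$ and $w=\sum_k(-1)^k\binom jke_{j-k}e_k$. Both $d_n$ and $r_n$ are multiples of the unique quasi-primary of weight $s$ in $\mathcal M_{2j+2}\otimes\mathcal M_2$. We compare them through their overlaps with the word $\bar\psi\psi\,[\bar\psi^A\psi_A]_n$, with the first two letters in the state $w$. By \eqref{nullM} and the definition of $X$, these overlaps are, up to a common factor,
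\begin{align}
\omega_{2s}(\sigma_r^{\dagger n}w-\sigma_l^{\dagger n}w)\qquad\text{and}\qquad\omega_{2s}(w\pi_n+\pi_nw)\,.
\end{align}
From \eqref{moyal} we have $\omega_{2s}(e_{l-k}e_k)=2^{-l}\,l!\,(-1)^k\binom lk$, and the image of $w$ is $(2j)!\,q^{-2j-2}/(2^jj!)$. Since $\pi_n$ is the coefficient of $t^{n-1}$ in $\vartheta(t)^2$, we find
\begin{align}
\omega_{2s}(\sigma_l^{\dagger n}w)&=(-1)^n\omega_{2s}(\sigma_r^{\dagger n}w)=\frac{(l+j)!}{2^l\,j!}\,,\nonumber\\
\omega_{2s}(\pi_nw)&=(-1)^{n-1}\omega_{2s}(w\pi_n)=\frac{2n}{2j+1}\,\frac{(l+j)!}{2^l\,j!}\,.
\end{align}
Both overlaps vanish for even $n$. For odd $n$ their ratio is $-(2j+1)/(2n)$, which is the second relation in \eqref{dr}.

\section{The currents $W$ and $W'$}
\label{wilson}

We represent a tensor by the polynomials $g(x_1,x_2,\ldots)$ obtained from $e_k\to x^k$. The constraint on a link is \eqref{genrel}, with the products of $\vartheta$ replaced by $g$. Define
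\begin{align}
(\hat\pi_ng)(x_1,x_2,\ldots)=\frac{x_1^n-x_2^n}{x_1-x_2}\,g(x_3,\ldots)+x_1^n\,g(x_1,x_2,\ldots)\,,
\end{align}
and $\hat\pi_n1=\pi_n$ for the empty word.

This operation preserves the constraints on the links $(1,2),(3,4),\ldots$. Only the first link needs a check. There the left hand side of \eqref{genrel} becomes
\begin{align}
\frac{x^n-t^n}{x-t}\,g(t,y,\ldots)+x^n\,g(x,t,t,y,\ldots)\,.
\end{align}
On the right hand side, the first term of $\hat\pi_ng$ drops out by the symmetry of second divided differences. The second term gives the same expression by the Leibniz rule.

Conversely, suppose that a tensor satisfies the constraints on these links. Its longest component is annihilated by $\sigma_1-\sigma_2,\ \sigma_3-\sigma_4,\ldots$, so it is a sum of products of the $\pi_n$, followed by one letter if the length is odd. We subtract the corresponding products of the $\hat\pi_n$ and use induction on the length. Applying this to $u$ with its first letter removed, and to $u$ itself, we obtain two expansions
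\begin{align}
u=\sum A_{a\mathbf nb}\;e_a\otimes\hat\pi_{n_1}\cdots\hat\pi_{n_k}e_b=\sum A'_{\mathbf n}\;\hat\pi_{n_1}\cdots\hat\pi_{n_k}1\,.
\end{align}

In the planar limit, matrix multiplication of an open word by $\mathbf J_{-n}/N$ acts as $\hat\pi_n$, with the new pair equal to $\chi\chi+\sqrt{\mu/\nu}\,\psi_A\bar\psi^A$. Therefore
\begin{align}
\frac1{\sqrt{NM}}\sum A_{a\mathbf nb}\,N^{-k}\,\tr(\bar\psi_a\mathbf J_{-n_1}\cdots\mathbf J_{-n_k}\psi_b)|0\rangle=u+\sqrt{\mu/\nu}\,u_B+\cdots\,,
\end{align}
where the dots contain at least two pairs $\psi_A\bar\psi^A$. Modulo \eqref{nullN}, we may replace $\bar\psi_a\mathbf J_{-n}/N$ by $\bar\psi_{a+n}$. The left hand side is thus equivalent to a two-letter state which does not depend on $\mu$. At $\mu=0$ its projection is $u$. There $\Pi$ is injective on two-letter triplets and $\Pi b_s=u/\sqrt\Sigma$, so this state is $\sqrt\Sigma\,b_s$. This proves the first equation in \eqref{WW}.

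In the second expansion we replace each term with $k\ge2$ by
\begin{align}
\frac{N^{1-k}}{\sqrt{NM}}\,\tr(\bar\rho_{-n_1}\mathbf J_{-n_2}\cdots\mathbf J_{-n_{k-1}}\rho_{-n_k})|0\rangle\,.
\end{align}
The term with $k=1$ is a derivative of the R-current and has no quasi-primary part. The planar contractions are as before, except for an $\eta\eta$ contraction between $\rho$ and $\bar\rho$, which is of order $\mu$. Changing the inner link of a pair now cuts the word into two odd pieces, so the sum is $u+\sqrt\mu\,u_F+O(\mu)$. Since $\bar\rho$ is an affine primary, the currents $\mathbf J$ can again be absorbed into its modes. The quasi-primary part of the projection is then a multiple of $W'$, which proves the second equation in \eqref{WW}.

\section{The norm of $W$}
\label{kz}

Consider the four point function of $\psi_1,\bar\psi^2,\psi_2,\bar\psi^1$ at $0,z,1,\infty$. In each color group, let $I_s$ be the invariant tensor which pairs the first two points, and $I_t$ the one which pairs the middle two. The free correlator is proportional to $I_t$ in both groups. Its coset vacuum block is extracted with the solution dual to the vacuum block of the denominator, as in \cite{HO}.

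The Knizhnik-Zamolodchikov connection \cite{KZ} of the denominator is the sum of those of u$(N)$ and u$(M)$, each with coefficient $1/(2K)$. For u$(N)$, the values $\varphi_s,\varphi_t$ of the dual solution on $I_s,I_t$ obey
\begin{align}
2K\,\partial_z\varphi_s=\frac Nz\varphi_s+\frac{\varphi_t}{z-1}\,,\qquad2K\,\partial_z\varphi_t=\frac{\varphi_s}z+\frac N{z-1}\varphi_t\,.
\end{align}
We take the planar limit of these equations, cf.~\cite{KN}, with $\lambda=\nu/2$. The vacuum solution is $\varphi_s=z^\lambda$ and $\varphi_t=z^\lambda F_\lambda/N$, where $z(1-z)F'_\lambda+\lambda F_\lambda=\lambda(1-z)$. Hence
\begin{align}
F_\lambda=\sum_{m\ge0}\frac\lambda{\lambda+m}\,y^m\,,\qquad y=\frac z{z-1}\,.
\end{align}
Inserting $\Pi$ in the singlet channel thus multiplies the free correlator $-y$ by $F_\lambda F_{\lambda'}$, with $\lambda'=\mu/2$.

Since $\lambda+\lambda'=1/2$, the coefficient of $y^m$ in this product is
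\begin{align}
\frac{\lambda\lambda'}{m+1/2}\sum_{j=0}^m\Big(\frac1{\lambda+j}+\frac1{\lambda'+j}\Big)=\int_0^1dt\,\varrho(t)\,t^m\,,
\end{align}
where
\begin{align}
\varrho(t)=\frac{\mu\nu}{4\sqrt t}\Big[\frac{2\pi}{\sin\pi\mu}+\int_0^tdt'\,\frac{t'^{-\lambda}+t'^{-\lambda'}}{1-t'}\Big]\,.
\end{align}
The equality follows by exchanging the integrals and using the reflection formula of the digamma function. In the expansion of $(-y)^{m+1}$ in sl(2) blocks, the coefficient at weight $l+1$ is $(l+m)!/(m!^2(l-m)!)$ times that for $m=0$. Up to the sign $(-1)^m$, this is the coefficient of $t^m$ in the Legendre polynomial $P_l(1-2t)$. With \eqref{W} we obtain
\begin{align}
C_s=\|W\|^2=(2s-1)\int_0^1dt\,\varrho(t)\,P_{s-1}(1-2t)\,.
\end{align}

The first term of $\varrho$ gives $\pi\mu\nu/\sin\pi\mu$, since $\int_0^1t^{-1/2}P_l(1-2t)\,dt=2/(2l+1)$. The second term vanishes as a positive power at $t=0$ and is logarithmic at $t=1$. We integrate it by parts, using
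\begin{align}
(2l+1)P_l=(P_{l+1}-P_{l-1})'\,,\qquad|P_{l+1}(x)-P_{l-1}(x)|\le\text{const}\cdot l^{-1/2}(1-x^2)^{1/4}\,.
\end{align}
The inequality follows from the standard bound on Jacobi polynomials, theorem 7.32.2 of \cite{Szego}. The remaining integral converges absolutely, and hence
\begin{align}
C_s=\frac{\pi\mu\nu}{\sin\pi\mu}+O(s^{-1/2})\,.
\end{align}

This also checks section \ref{generic}. There \eqref{WW} gives $C_s=1+\mu(\bar n_s-\|d-r\|^2)+O(\mu^2)$. By \eqref{nbar} and \eqref{dr} the coefficient of $\mu$ tends to $-1$ at large $s$, in agreement with the expansion of $\pi\mu\nu/\sin\pi\mu$.

\begin{thebibliography}{99}
\bibitem{Gross} D.~J.~Gross, \emph{High-energy symmetries of string theory}, Phys.\ Rev.\ Lett.\ {\bf 60} (1988) 1229.
\bibitem{Chang} C.-M.~Chang, S.~Minwalla, T.~Sharma and X.~Yin, \emph{ABJ triality: from higher spin fields to strings}, arXiv:1207.4485.
\bibitem{CHR} T.~Creutzig, Y.~Hikida and P.~B.~R{\o}nne, \emph{Higher spin AdS$_3$ holography with extended supersymmetry}, arXiv:1406.1521.
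\bibitem{PV} S.~F.~Prokushkin and M.~A.~Vasiliev, \emph{Higher spin gauge interactions for massive matter fields in 3D AdS space-time}, hep-th/9806236.
\bibitem{HR} Y.~Hikida and P.~B.~R{\o}nne, \emph{Marginal deformations and the Higgs phenomenon in higher spin AdS$_3$ holography}, arXiv:1503.03870.
\bibitem{CH} T.~Creutzig and Y.~Hikida, \emph{Higgs phenomenon for higher spin fields on AdS$_3$}, arXiv:1506.04465.
\bibitem{AK} C.~Ahn and H.~Kim, \emph{Higher spin currents in the enhanced $\mathcal N=3$ Kazama-Suzuki model}, arXiv:1607.00728.
\bibitem{GJL} M.~R.~Gaberdiel, K.~Jin and W.~Li, \emph{Perturbations of $W_\infty$ CFTs}, arXiv:1307.4087.
\bibitem{HW} Y.~Hikida and T.~Wada, \emph{Marginal deformations of 3d supersymmetric U$(N)$ model and broken higher spin symmetry}, arXiv:1701.03563.
\bibitem{GPZ} M.~R.~Gaberdiel, C.~Peng and I.~G.~Zadeh, \emph{Higgsing the stringy higher spin symmetry}, arXiv:1506.02045.
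\bibitem{ACK} O.~Aharony, A.~B.~Clark and A.~Karch, \emph{The CFT/AdS correspondence, massive gravitons and a connectivity index conjecture}, hep-th/0608089.
\bibitem{Beisert} N.~Beisert, \emph{The complete one-loop dilatation operator of $\mathcal N=4$ super Yang-Mills theory}, hep-th/0307015.
\bibitem{Derkachov} S.~E.~Derkachov, \emph{Baxter's Q-operator for the homogeneous XXX spin chain}, J.\ Phys.\ A {\bf 32} (1999) 5299.
\bibitem{BGK} A.~V.~Belitsky, A.~S.~Gorsky and G.~P.~Korchemsky, \emph{Logarithmic scaling in gauge/string correspondence}, hep-th/0601112.
\bibitem{GKP} S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, \emph{A semi-classical limit of the gauge/string correspondence}, hep-th/0204051.
\bibitem{Zwiebel} B.~I.~Zwiebel, \emph{Two-loop integrability of planar $\mathcal N=6$ superconformal Chern-Simons theory}, arXiv:0901.0411.
\bibitem{CMZ} P.~B.~Cohen, Yu.~Manin and D.~Zagier, \emph{Automorphic pseudodifferential operators}, in Algebraic Aspects of Integrable Systems, Birkh\"auser (1997).
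\bibitem{BTY} P.~Bieliavsky, X.~Tang and Y.~Yao, \emph{Rankin-Cohen brackets and formal quantization}, math/0506506.
\bibitem{HO} M.~B.~Halpern and N.~A.~Obers, \emph{Ward identities for affine-Virasoro correlators}, hep-th/9207071.
\bibitem{KZ} V.~G.~Knizhnik and A.~B.~Zamolodchikov, \emph{Current algebra and Wess-Zumino model in two dimensions}, Nucl.\ Phys.\ B {\bf 247} (1984) 83.
\bibitem{KN} E.~Kiritsis and V.~Niarchos, \emph{Large-$N$ limits of 2d CFTs, quivers and AdS$_3$ duals}, arXiv:1011.5900.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society (1975).
\end{thebibliography}

\end{document}
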